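\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vphi}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}
\begin{document}

\title{Absolutely Stable Quasi-Compact Q-balls in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potential $\frac12|\vphi|^2(a^2+\ln^2|\vphi|)$ supports Q-balls with double exponential tails in one spatial dimension, where the whole family is classically stable only if $a$ exceeds a threshold. We prove that in every spatial dimension $d\geq2$ the tail survives and the threshold disappears. For each $a\geq0$ and each positive charge there is exactly one Q-ball. It is classically stable, and it is the unique absolute minimum of the energy at that charge. The key step is a bound on $dQ/d\omega$ which holds at all frequencies and becomes an equality for $d=1$. In $d=3$ we also obtain gauged quasi-compact solutions for every charge and every gauge coupling.
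\end{abstract}

\head{1. Introduction.} Q-balls are nontopological solitons held together by a conserved charge \cite{FLS,C}. They are candidates for dark matter \cite{KS}, and Ref.~\cite{Z} gives a recent review. Beyond one spatial dimension their stability is usually examined numerically or in a limiting regime. In \cite{AH}, for instance, the authors solved a family of polynomial models exactly for $d=1$, and used numerics and a thin-wall expansion for $d>1$. Among the solvable exceptions are the potential linear in $\ln|\vphi|$, whose Gaussian Q-balls are stable only above a critical frequency \cite{log}, and the signum-Gordon model, whose Q-balls are compact \cite{AL}.

In 2019, Bazeia, Marques and Menezes \cite{BMM} found Q-balls that lie between the standard and the compact ones, since they decay as the exponential of an exponential. Lumps and kinks with such tails appear in \cite{M,KKS}. The model of \cite{BMM} has one parameter, $a\geq0$, and was studied in $d=1$. A numerical evaluation of the charge showed that all its Q-balls are classically stable when $a>0.10731$. The extension to three dimensions and to gauge fields was proposed there, and we have not found it in the later literature.

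The closest rigorous results concern the norm $N=\int|\vphi|^2$ for other potentials. In \cite{HS}, monotonicity of $N$ in the frequency $\omega$ was derived from the sign changes of the frequency derivative of the profile. For double-power nonlinearities up to the mass-critical exponent, it was conjectured in \cite{LR} and recently proved in \cite{DP1,DP2}. The potential of \cite{BMM} is a singular limit of such models. However, the charge of a relativistic Q-ball is $Q=\omega N$, so monotonicity of $N$ does not imply stability. Indeed, in $d=1$ the norm always decreases, and yet there are unstable Q-balls. One needs a lower bound on the rate of decrease, valid at all frequencies.

The present work establishes such a bound and uses it to settle the stability problem for all $d\geq2$, all $a$ and all charges. Sec.~{\it 2} sets up the problem and reviews the case $d=1$. Sec.~{\it 3} states and proves the results, and Sec.~{\it 4} discusses what remains open.

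\head{2. Generalities.} We work in $(d,1)$ Minkowski spacetime, in dimensionless units, with
\be\label{model}
{\cal L}=\frac12\partial_\mu\bar\vphi\,\partial^\mu\vphi-V(|\vphi|),\qquad
V=\frac12|\vphi|^2\left(a^2+\ln^2|\vphi|\right).
\ee
A configuration is a pair $(\vphi,\dot\vphi)\in H^1\times L^2$ of finite energy. Its energy and charge are
\be
E=\int d^dx\left(\frac12|\dot\vphi|^2+\frac12|\nabla\vphi|^2+V\right),\qquad
Q={\rm Im}\int d^dx\,\bar\vphi\,\dot\vphi .
\ee
Take $\vphi=\sigma(r)e^{i\omega t}$ with $\omega\geq0$, and write $n=d-1$ and $\mu=\omega^2-a^2$. The field equation reduces to
\be\label{eom}
\sigma''+\frac nr\sigma'=U_\sigma,\qquad U=\frac12\sigma^2\left(\ln^2\sigma-\mu\right).
\ee
By a Q-ball we mean a positive solution with $\sigma'(0)=0$ and $\sigma(\infty)=0$. Along any solution,
\be\label{H}
H=\frac12\sigma'^2-U\qquad\text{obeys}\qquad H'=-\frac nr\sigma'^2 .
\ee

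Since $V/|\vphi|^2$ diverges at the vacuum, the usual criterion for stability against decay into free particles holds automatically \cite{BMM}. Two other notions have to be examined. A Q-ball is {\it classically stable} if $dQ/d\omega<0$ \cite{FLS,PS}. It is {\it absolutely stable} if no configuration with the same charge has lower energy \cite{C}.

\head{2.A. The one-dimensional Q-ball.} For $d=1$ the solution is $\sigma=e^{-k\cosh x}$, with $k=\sqrt\mu$ \cite{BMM}. Its charge and energy, computed numerically in that work, are modified Bessel functions:
\be
Q=2\omega K_0(2k),\qquad E=\omega Q+kK_1(2k).
\ee
Using $K_0'=-K_1$ we find
\be\label{slope1}
\frac\omega Q\frac{dQ}{d\omega}=1-\frac{\omega^2}{\omega^2-a^2}\,4\omega\left(\frac EQ-\omega\right).
\ee
Thus $dQ/d\omega<0$ at all frequencies exactly when $a^2>\max_k\left[kK_0(2k)/(2K_1(2k))-k^2\right]$. This is the threshold estimated in \cite{BMM}.

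\head{2.B. Auxiliary results.} Besides textbook inequalities and elliptic theory, we use three theorems.
\begin{enumerate}
\item[(T1)] Let $\sigma\geq0$ be $C^2$ on a connected open set, with $\Delta\sigma\leq\beta(\sigma)$. Suppose that $\beta$ is continuous and nondecreasing, $\beta(0)=0$ and $\int_0(t\beta(t))^{-1/2}dt=\infty$. Then $\sigma\equiv0$ or $\sigma>0$ \cite{V}. In our case $\beta=2t\ln^2t$ near $t=0$.
\item[(T2)] The symmetric decreasing rearrangement $f^*$ of a non-negative $f\in H^1$ obeys $\|\nabla f^*\|_2\leq\|\nabla f\|_2$. If equality holds and $\nabla f^*\neq0$ almost everywhere, then $f$ is a translate of $f^*$ \cite{BZ}.
\item[(T3)] Let $f_j$ be bounded in $H^1$, and suppose that for some $\epsilon>0$ the volume of $\{|f_j|>\epsilon\}$ stays away from zero. Then a subsequence of translates has a nonzero weak limit \cite{L}.
\end{enumerate}

\head{3. Higher-dimensional structures.} From now on $d\geq2$, and $a\geq0$ is arbitrary. We prove the following statements.
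\begin{enumerate}[(i)]
\item There is exactly one Q-ball for each $\omega>a$, and none for $\omega\leq a$. It is decreasing and log-concave, and for some $\kappa>0$
\be\label{tail}
\sigma=\exp\left[-\kappa e^r+\frac{d-1}{2r}+O(r^{-2})\right],\qquad r\to\infty .
\ee
\item Every Q-ball is classically stable. More precisely,
\be\label{main}
\frac\omega Q\frac{dQ}{d\omega}<1-\frac{\omega^2}{\omega^2-a^2}\left[d-1+4\omega\left(\frac EQ-\omega\right)\right]<2-d .
\ee
\item Each $Q>0$ is the charge of exactly one Q-ball. Up to translations and constant phases, it is the only configuration of least energy with that charge. Configurations whose charge and energy are close to those of the Q-ball are close to it in $H^1\times L^2$, up to the same symmetries.
\item In $d=3$, the model coupled to a Maxwell field has a spherical solution of finite energy with the tail \eqref{tail}, for every charge $Q>0$ and every gauge coupling.
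\end{enumerate}
The main results are (ii) and (iii). For existence and uniqueness at fixed frequency there is a general theory \cite{BL,ST}, but we include a short proof, because it follows from estimates that are needed for (ii).

\head{3.A. Tail and profile.} Consider any Q-ball and set $\sigma=e^{-u}$. Eq.~\eqref{eom} becomes
\be\label{ueq}
u''+\frac nru'=u'^2+h,\qquad h=\mu+u-u^2 .
\ee
At large $r$ we have $U_\sigma>0$, so $r^n\sigma'$ increases. Since $\sigma\to0$, this forces $u'>0$ there. The function $\eta=u'-u-n/(2r)$ then obeys
\be
\eta'=\eta(\eta+2u-1)+O(1),\qquad \eta+2u-1\geq u/2 .
\ee
Let $M$ bound the $O(1)$ term. If $|\eta|u>4M$ at some large $r$, this inequality persists, and $|\eta|'\geq|\eta|(\eta+2u-1)/2$ from there on. A positive $\eta$ would blow up at a finite radius. A negative $\eta$ would grow in modulus faster than any exponential, although $|\eta|<u+n/(2r)$ and, in this case, $u=O(e^r)$. Hence
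\be\label{uprime}
u'=u+\frac n{2r}+O(1/u),
\ee
and integration gives \eqref{tail}. The same argument works if $\mu$ is a bounded function of $r$.

By \eqref{uprime}, $H\to0$ at infinity, so \eqref{H} gives
\be
P\equiv2H/\sigma^2=u'^2-u^2+\mu>0 .
\ee
At a critical point of $u$, such as $r=0$, this means $u^2<\mu$. Therefore $\omega>a$. The zeros of $h$ are $-b$ and $1+b$, where $b(1+b)=\mu$ and $0<b<\sqrt\mu<1+b$. At the absolute minimum of $u$ one has $h\geq0$, and $h=0$ would make $u$ constant, so $u>-b$ everywhere. Every critical point thus has $h>0$ and is a strict minimum. With $u_0=u(0)$, we conclude that $u'>0$ for $r>0$ and
\be\label{h0}
d\,u''(0)=\mu+u_0-u_0^2>0 .
\ee
Smooth radial functions can now be regarded as smooth functions of $u\geq u_0$. A subscript $u$ denotes the corresponding derivative.

Define $q=u'/r$, $z=u''-u$ and $m=q_u$. Then
\be\label{rel}
z=P-nq,\qquad P_u=2z,\qquad z_u=2z-nm,\qquad u''=q(1+mr^2).
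\ee
The derivative of \eqref{ueq} can be written in either of the forms
\be\label{qm}
\left(r^{n+2}\sigma^2q'\right)'=r^{n+2}\sigma^2q\,(2q+1-2u),\qquad
rm'=1+2z-(n+3)m-m^2r^2 .
\ee
If $q'$ were negative somewhere, the first form would give a point at which both $q'$ and $2q+1-2u$ are negative. Both would stay negative afterwards, contradicting $q\to\infty$. So $m\geq0$.

Eqs.~\eqref{uprime}, \eqref{rel} and \eqref{qm} give, at infinity, $P=nu/r+O(1)$, $z=O(1)$, $rm\to1$ and $m_u\to0$. Integrating $z_u=2z-nm$ from infinity, we get
\be\label{zint}
z=n\int_0^\infty dt\,e^{-2t}m(u+t),\qquad z_u=n\int_0^\infty dt\,e^{-2t}m_u(u+t).
\ee
Differentiating the second form in \eqref{qm} gives
\be
r(m_u)'+(n+5+3mr^2)\,m_u=2z_u-2m^2/q .
\ee
At a positive absolute maximum of $m_u$, these equations would imply $(n+5)m_u\leq2z_u\leq n\,m_u$, which is impossible. Hence $m_u\leq0$, and
\be\label{shape}
u''>0,\qquad z>0,\qquad z_u\leq0 .
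\ee
In words, $\sigma$ is log-concave and $P$ is an increasing concave function of $u$.

\head{3.B. Small fluctuations.} A radial variation $\delta u=y$ is governed by the operator
\be
Ly=\sigma^{-1}(-\Delta+U_{\sigma\sigma})(\sigma y)=-y''-\left(\frac nr-2u'\right)y'+(1-2u)y,
\ee
which is symmetric with the weight $r^n\sigma^2$. From \eqref{ueq},
\be\label{Lid}
L1=1-2u,\qquad Lu=P-2\mu,\qquad L(ru')=-2h,\qquad Lu'=-\frac n{r^2}u' .
\ee
For a smooth radial function $y$, write $F=Ly$, $p=y_u$ and $w=r^n\sigma^2u'^2$. Note that $w$ vanishes at the origin and at infinity. At the origin,
\be\label{origin}
d\,u''(0)\,p(0)=(1-2u_0)\,y(0)-F(0).
\ee
Differentiating $Ly=F$ and using the last identity in \eqref{Lid}, we obtain
\be\label{J}
(wp')'=wJ,\qquad J=2u''p-2y-F_u,\qquad J'=2u''p'+u'(2z_up-F_{uu}).
\ee
These equations lead to four facts. The first is the basic tool of this work.

\medskip\noindent
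(A) {\it If $F$ is convex in $u$, $p(0)\geq0$ and $p$ is bounded below, then $p$ is non-negative and nondecreasing.}

Assume first that $p\geq0$ everywhere. If $p'$ were negative somewhere, there would be a point with $p'<0$ and $J<0$. By \eqref{shape} and \eqref{J}, both $J$ and $wp'$ decrease from there on. Since $w\to0$, this gives $p\to-\infty$, a contradiction. So $p$ is nondecreasing.

In general we compare with $ru'$. Its image $-2h$ is convex, and its slope $\bar p=2+mr^2\geq2$ diverges at infinity. If $p$ took negative values, $p/\bar p$ would attain a minimum $-t<0$. The first case would apply to $y+t\,ru'$, so $p+t\bar p$ would be nondecreasing. But it is positive at the origin and vanishes somewhere. This proves (A), and shows in particular that $ru'$ is convex in $u$.

\medskip\noindent
(B) {\it No positive $y$ satisfies $Ly\geq0$.}

The Wronskian $r^n\sigma^2(yu''-u'y')=-w\,(y/u')'$ vanishes at the origin and has derivative $r^n\sigma^2u'(Ly+ny/r^2)>0$. It therefore exceeds a positive constant for $r\geq1$, which drives $y/u'$ to $-\infty$.

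\medskip\noindent
(C) {\it If $Ly$ is constant and $\sigma y\to0$, then $y$ and $y'$ are $O(u)$, so $p$ is bounded.}

At large $r$ we have $U_{\sigma\sigma}>0$ and $Lu\geq1$. The maximum principle for $\sigma(cu\pm y)$, with $c$ large, gives $|y|\leq cu$. Then $(r^n\sigma^2y')'=O(r^n\sigma^2u^2)$. The limit of $r^n\sigma^2y'$ must vanish because $y=O(u)$, and integration from infinity gives $y'=O(u)$.

\medskip\noindent
(D) {\it Let $LY=0$ and $Y(0)=1$. Then $\sigma Y$ and $(\sigma Y)'$ are negative at large $r$. In particular, there is no decaying radial zero mode.}

For $f=\sigma Y$ we have $(r^nff')'=r^n(f'^2+U_{\sigma\sigma}f^2)$, so either $f\to0$ or $ff'>0$ at large $r$. If (D) failed, the slope $p$ of $Y$ would be bounded below, either by (C) or because $Y'>u'Y>0$ at large $r$. If $u_0\leq1/2$, Eq.~\eqref{origin} gives $p(0)\geq0$. Then $Y\geq1$ by (A), which contradicts (B). If $u_0>1/2$, then $p(0)<0$, and we choose $t>0$ so that $Y+t\,ru'$ has zero slope at the origin. By (A) this slope is nondecreasing. However, for this function $J(0)=-2-2t(2u_0-1)<0$, so the slope decreases initially. This proves (D).

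\head{3.C. The family of solutions.} We combine Coleman's overshoot argument \cite{C} with the shooting strategy of Coffman and Kwong \cite{CK}. Fix $\mu>0$ and solve \eqref{eom}, as long as $\sigma>0$, with $\sigma(0)=e^{-\alpha}$, $\sigma'(0)=0$ and $-b<\alpha<1+b$. By Sec.~{\it 3.A}, all Q-balls start in this range.

Call $\alpha$ an undershoot if $H$ becomes negative. In this case $\sigma$ stays away from zero, since $U\geq-H$. In all other cases $\sigma$ decreases, because at a first zero of $u'$ one would have $u\geq1+b$ and $P<0$. A positive limit of $\sigma$ could only be $e^{-1-b}$, where $H<0$. So either $\sigma$ is a Q-ball, or it reaches zero at a finite radius, which we call an overshoot. The slope at that radius is nonzero, for otherwise the extension by zero would violate (T1). Undershoots and overshoots therefore form open sets in $(\alpha,\mu)$.

Any $\alpha>\sqrt\mu$ is an undershoot. For $\alpha$ near $-b$, the solution stays near the equilibrium $e^b$, where $H=be^{2b}/2>0$, up to an arbitrarily large radius $R$. While $H\geq0$, the solution decreases with bounded slope, so by \eqref{H} the further loss of $H$ is $O(1/R)$. Thus $H$ stays above a positive constant, and $\alpha$ is an overshoot. By connectedness, some $\alpha_*$ gives a Q-ball $\sigma$.

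At any such $\alpha_*$ we have $\partial_\alpha\sigma=-\sigma Y$. Fix $R$ so large that (D) applies at $R$ and $U_\sigma$ increases on $[0,2\sigma(R)]$. For $\alpha$ slightly above $\alpha_*$, the difference $f=\sigma_\alpha-\sigma$ has $f,f'>0$ at $R$, and
\be
(r^nf')'=r^n\left[U_\sigma(\sigma_\alpha)-U_\sigma(\sigma)\right].
\ee
If $\alpha$ were not an undershoot, $\sigma_\alpha$ would decrease to zero, whereas this equation would keep $f\geq f(R)>0$. For $\alpha$ slightly below $\alpha_*$, the equation keeps $f\leq f(R)<0$ and forces an overshoot. The values $\alpha_*$ thus form a closed discrete set. The interval between two consecutive ones would be the union of two disjoint nonempty open sets. So $\alpha_*$ is unique, and (i) is proved.

We also need differentiability in $\mu$. Openness in $(\alpha,\mu)$ shows that $\alpha_*$ is continuous in $\mu$. Convexity of $u$ then gives $\sigma_\mu\leq ce^{-r}$, locally uniformly in $\mu$. The quotient $f_\epsilon=(\sigma_{\mu+\epsilon}-\sigma_\mu)/\epsilon$ solves $(-\Delta+v_\epsilon)f_\epsilon=\sigma_{\mu+\epsilon}$, where $v_\epsilon\to U_{\sigma\sigma}$ locally uniformly and $v_\epsilon\geq2$ outside a fixed ball. The radial equation inside the ball and the maximum principle outside it give
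\be
|f_\epsilon|\leq c\,(1+|f_\epsilon(0)|)\,e^{-r}.
\ee
If $f_\epsilon(0)$ were unbounded, a limit of $f_\epsilon/f_\epsilon(0)$ would be a decaying zero mode. The difference of two distinct limit points of $f_\epsilon$ would also be one. By (D), $f_\epsilon$ converges. Hence $y=\partial_\mu u$ exists, and
\be\label{ydef}
Ly=-1,\qquad\sigma y\to0,\qquad\frac{dN}{d\mu}=-2N\av y .
\ee
Here $N=\int d^dx\,\sigma^2$ and $\av f=N^{-1}\int d^dx\,\sigma^2f$.

\head{3.D. Classical stability.} Write $s=\av u$ and $\Cov(f,g)=\av{fg}-\av f\av g$. We use Chebyshev's inequality: under any probability measure, two functions that are monotone in the same sense have non-negative covariance.

Integration by parts gives $\av{G'+nG/r}=2\av{u'G}$. Taking $G=r$, $rP$ and $u'$, and using $u''+nq=u'^2+h=P+u$, we get
\be\label{vir}
\av{ru'}=\frac d2,\qquad\av P=ns,\qquad\av h=\av{u'^2}=\frac{ds}2,\qquad\Cov(ru',P)=\av{ru'z}.
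\ee
In particular $s>0$, and
\be\label{S}
E-\omega Q=N\av{u'^2-P/2}=Ns/2 .
\ee

The first step is to show that
\be\label{Cneg}
C\equiv\Cov(u,h)<0 .
\ee
Let $\Gamma=\Cov(u,P)$, $X=s-u_0>0$ and $Z=(2/d)\av{ru'z}$. The choice $G=uu'$ gives $2\av{uh}=\av{uP}+\mu-ns$. The symmetry relation $\av{u\,L(ru')}=\av{ru'\,Lu}$ gives $2\av{uh}=\mu d-\av{ru'P}$. With \eqref{vir}, these two identities read
\be\label{two}
2C=\mu-ns-s^2+\Gamma,\qquad Z=2\mu-ns-2s^2-4C/d .
\ee
We supplement them with two inequalities,
\be\label{ineq}
\Gamma\leq XZ,\qquad ns\geq\mu-u_0^2+2XZ .
\ee
For the first, consider $D=(2X/d)\,ru'-(u-u_0)$. It is convex in $u$, vanishes at $u_0$ and has zero mean. So it is non-positive up to some radius and non-negative beyond it. Since $P$ increases, $0\leq\av{DP}=XZ-\Gamma$. For the second, define
\be
\tau(r)=\int_1^\infty dt\,t^ne^{-2[u(tr)-u(r)]},
\ee
which decreases because $u'$ is positive and increasing. Exchanging the order of integration gives $\av f-f(0)=\av{rf'\tau}$. Hence $X=\av{ru'\tau}$ and $\av P-P(0)=2\av{ru'z\tau}$. Both $z$ and $\tau$ are nonincreasing, so Chebyshev's inequality with the normalized weight $(2/d)\,ru'$ gives $\av P-P(0)\geq2XZ$, as claimed.

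The first identity in \eqref{two} and both inequalities now give
\be\label{Ca}
2C\leq-X(s+u_0+Z).
\ee
The difference of the two identities is $Z+\Gamma=\mu-s^2+(2-4/d)C$. With $\Gamma\leq XZ$ and \eqref{h0}, it gives
\be\label{Cb}
(1+X)(s+u_0+Z)>s+(2-4/d)\,C .
\ee
Suppose that $C\geq0$. Since $d\geq2$, Eq.~\eqref{Cb} makes $s+u_0+Z$ positive, and then \eqref{Ca} makes $C$ negative. This contradiction proves \eqref{Cneg}.

The second step concerns the function $y$ in \eqref{ydef}. By (C), its slope $p$ is bounded. If $p(0)=0$, then (A) applied to $\pm y$ would make $y$ constant, which is incompatible with $Ly=-1$. Let $\varepsilon=\pm1$ be the sign of $p(0)$. By (A), $\tilde y=\varepsilon y$ is strictly increasing and convex in $u$. Pairing $L\tilde y=-\varepsilon$ with $1$, $ru'$ and $u$, we find
\be\label{three}
\av{\tilde y\,(2u-1)}=\varepsilon,\qquad\av{\tilde y\,h}=\frac{\varepsilon d}4,\qquad\av{\tilde y\,(2\mu-P)}=\varepsilon s .
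\ee
The concave function $h-\av h$ is non-negative on a bounded interval of $u\geq u_0$ and negative outside it. Let $\ell(u)$ be the affine function that agrees with $\tilde y$ at the ends of this interval; its slope $\ell_u$ is positive. By convexity, $(\tilde y-\ell)(h-\av h)\leq0$ everywhere, so $\Cov(\tilde y,h)\leq\ell_uC<0$. On the other hand, $\Cov(\tilde y,u)$ and $\Cov(\tilde y,P)$ are positive, since all three functions increase strictly. With $W=\av{\tilde y}$, Eqs.~\eqref{vir} and \eqref{three} give
\be\label{W}
(2s-1)W<\varepsilon<2sW,\qquad(2\mu-ns)W>\varepsilon s .
\ee

The first pair of inequalities implies $W>0$. If $\varepsilon=-1$, it also implies $u_0<s<1/2$. Eq.~\eqref{origin} then gives $\tilde y(0)>0$, so $\tilde y$ is positive with $L\tilde y=1$, which contradicts (B). Therefore $\varepsilon=1$, and \eqref{W} yields
\be
4\mu W>2s+2nsW>2s+n .
\ee
Since $Q=\omega N$, Eq.~\eqref{ydef} gives $(\omega/Q)\,dQ/d\omega=1-4\omega^2W$. By \eqref{S}, $4\omega(E/Q-\omega)=2s>0$. This proves \eqref{main}.

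Finally, the first identity in \eqref{three} shows that $E-\omega Q=\frac12\int\sigma^2u$ has derivative $-N/2$ with respect to $\mu$. Along the family we therefore have
\be\label{dEdQ}
\frac{dE}{dQ}=\omega>0,\qquad\frac d{dQ}\frac EQ=-\frac{E-\omega Q}{Q^2}<0 .
\ee

\head{3.E. Absolute stability.} We follow the direct method of \cite{C} and the compactness argument of \cite{CL,BBBM}. Every configuration obeys, for $0<\epsilon<1$,
\be\label{coer}
\int_{|\vphi|\leq\epsilon}|\vphi|^2\leq\frac{2E}{\ln^2\epsilon},\qquad
\frac{Q^2}{2E}\leq N\leq c\left(E+E^{d/n}\right),
\ee
where now $N=\int|\vphi|^2$ and $c$ depends only on $d$. The first bound follows from the form of $V$, and the second from the Cauchy--Schwarz inequality. For the third, let $B(t)=\int_0^tt'|\ln t'|\,dt'$. Then $|\nabla B(|\vphi|)|\leq\frac12|\nabla\vphi|^2+V$, so Sobolev's inequality gives $\int B(|\vphi|)^{d/n}\leq cE^{d/n}$. For $t\geq1/2$, $B^{d/n}$ is at least a constant times $t^2$, and the first bound handles the remaining region.

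At fixed $Q>0$,
\be\label{EQ}
E\geq\frac{Q^2}{2N}+\int d^dx\left(\frac12\big|\nabla|\vphi|\big|^2+V\right),
\ee
with equality exactly when $\dot\vphi=i(Q/N)\vphi$ and $|\nabla\vphi|=|\nabla|\vphi||$. By (T2), the right-hand side has a minimizing sequence of radial nonincreasing functions. By \eqref{coer} the sequence is bounded in $H^1$, so it is uniformly $O(r^{-d/2})$. The first bound in \eqref{coer} then makes its $L^2$ tails uniformly small. A subsequence converges weakly in $H^1$ and strongly in $L^2$, and by Fatou's lemma the limit is a minimizer. It solves \eqref{eom} with $\omega=Q/N$ and is positive by (T1), so it is a Q-ball.

Thus every positive charge occurs, and by \eqref{main} it occurs once. For any other minimizer, $|\vphi|^*$ must be this same Q-ball. Since $\sigma'<0$ for $r>0$, (T2) shows that $|\vphi|$ is a translate of $\sigma$. The equality conditions in \eqref{EQ} then make the phase constant and fix $\dot\vphi$.

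Let $E_*(Q)$ be the least energy at charge $Q$. It is even, vanishes at $Q=0$ and is continuous elsewhere. By \eqref{dEdQ}, it increases strictly with $|Q|$, and
\be\label{sub}
E_*(Q_1+Q_2)<E_*(Q_1)+E_*(Q_2),\qquad Q_1,Q_2>0,
\ee
which forbids fission.

Now take configurations with $Q_j\to Q>0$ and $E_j\to E_*(Q)$. By \eqref{coer} they are bounded in $H^1\times L^2$, and $\int_{|\vphi_j|>\epsilon}|\vphi_j|^2$ stays away from zero for a small fixed $\epsilon$. By the H\"older and Sobolev inequalities, (T3) applies. After translations, a subsequence converges weakly to a configuration with $\vphi\neq0$, charge $Q_\infty$ and energy $E_\infty>0$.

Split each configuration with cutoffs obeying $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\leq c/R$, where $\chi_1=1$ for $r<R$ and $\chi_1=0$ for $r>2R$. The charges of the two pieces add up to $Q_j$. Their energies add up to at most $E_j+c(R^{-2}+\nu_j+\sqrt{\nu_j})$, where $\nu_j=\int_{R<r<2R}|\vphi_j|^2$, because
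\be
V(\chi_1|\vphi|)+V(\chi_2|\vphi|)-V(|\vphi|)\leq c\,|\vphi|^2\left(1+\big|\ln|\vphi|\big|\right).
\ee
Letting $j\to\infty$ and then $R\to\infty$, and using strong convergence of $\vphi_j$ in $L^2$ on bounded sets, we obtain
\be
E_*(Q)\geq E_\infty+E_*(Q-Q_\infty),\qquad E_\infty\geq E_*(Q_\infty).
\ee
Monotonicity of $E_*$ excludes $Q_\infty\leq0$ and $Q_\infty>Q$, and \eqref{sub} excludes $0<Q_\infty<Q$. So the limit is the Q-ball, up to symmetries, and no energy is lost. Hence $\nabla\vphi_j$ and $\dot\vphi_j$ converge strongly. The energy of the outer piece tends to zero, and by \eqref{coer} so does its norm. Thus $\vphi_j$ also converges strongly, which completes the proof of (iii).

This gives nonlinear stability, with no assumption of spherical symmetry. Any evolution that conserves the charge and does not increase the energy stays close to the Q-ball for all time, up to symmetries, if its initial charge and energy are close enough to those of the Q-ball.

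\head{3.F. Gauged solutions.} Let $d=3$, replace $\partial_\mu$ by $\partial_\mu-igA_\mu$ in \eqref{model}, and add $-\frac14F_{\mu\nu}F^{\mu\nu}$. With $A_0=\omega\Phi(r)/g$ and $A_i=0$, the equations are
\be\label{gauge}
\Delta\sigma=V_\sigma-\omega^2(1-\Phi)^2\sigma,\qquad-\Delta\Phi=g^2\sigma^2(1-\Phi).
\ee
We eliminate $\Phi$ by the reduction of Benci and Fortunato \cite{BF}. For radial $\sigma\in H^1$, let
\be
I[\sigma]=\min_\Phi\int d^3x\left[g^{-2}|\nabla\Phi|^2+\sigma^2(1-\Phi)^2\right],
\ee
where $\Phi$ vanishes at infinity. This quadratic problem has a unique minimizer, which is radial and depends smoothly on $\sigma$. It solves the second equation in \eqref{gauge}, and truncation shows that $0\leq\Phi\leq1$. It follows that $I=\int\sigma^2(1-\Phi)$, so the charge is $Q=\omega I$, and that $|I[\sigma_1]-I[\sigma_2]|\leq\int|\sigma_1^2-\sigma_2^2|$.

The energy is the right-hand side of \eqref{EQ} with $N$ replaced by $I$. We minimize it over non-negative radial functions. The first and last bounds in \eqref{coer} still hold, and radial functions bounded in $H^1$ are uniformly $O(1/r)$ \cite{S}. As before, a minimizing sequence has a subsequence that converges strongly in $L^2$. Then $I$ converges too, and the minimum is attained. Since $\delta I=2\int\sigma(1-\Phi)^2\delta\sigma$, the minimizer solves \eqref{gauge} with $\omega=Q/I$, and it is positive by (T1). It obeys \eqref{ueq} with the bounded function $\mu(r)=\omega^2(1-\Phi)^2-a^2$, so it has the tail \eqref{tail}. This proves (iv).

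For comparison, Coulomb repulsion limits the charge of standard gauged Q-balls \cite{LSWW}. Large charged shells were found before in the signum-Gordon model \cite{AL2} and studied for Affleck--Dine potentials \cite{TS}. Our solutions may also be shell-like.

\head{4. Conclusion.} Quasi-compact Q-balls exist in every spatial dimension, with the same type of double exponential tail. The instability found in \cite{BMM} at small $a$ occurs only in $d=1$. Comparing \eqref{main} with \eqref{slope1} shows why: the additional term $d-1$ compensates the factor $\omega$ in $Q=\omega N$ as soon as $d\geq2$. In these dimensions the Q-ball is the unique ground state at each charge, however small or large. By rescaling the field and the coordinates, the same conclusions hold whenever $V/|\vphi|^2$ is a non-negative polynomial of degree two in $\ln|\vphi|$.

Several questions remain. We have no closed form for the profile when $d\geq2$, and we have not studied the well-posedness of the Cauchy problem. The gauged solutions minimize the energy only within the spherical ansatz, so their stability against fission is not settled. The coupling to gravity, also proposed in \cite{BMM}, is still open.

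\end{document}
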